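# Rigorous constraints on eigenstate correlations across the many-body localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the random-field Heisenberg chain has suggested that the typical two-site mutual information of highly excited eigenstates decays as a stretched exponential, both in the many-body localized (MBL) phase and at the transition. We study this question analytically, uniformly in system size and with no assumption on level spacings. We prove that the transverse correlation, and with it the quantum part of the mutual information, decays at least as a power of the range at every disorder strength. At strong disorder the typical decay is at least exponential, up to a range that grows as a power of the disorder. We then show that a logarithmic light cone of any slope, together with algebraic relaxation of the spin autocorrelation, forces exponential decay of the full typical mutual information. Finally, we prove that the proposed critical scaling form cannot persist to large sizes at any disorder strength, even with a size-dependent amplitude.

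## I. Introduction

The MBL and ergodic phases are distinguished by their highly excited eigenstates, and correlations between distant spins are among the simplest probes of these states. We consider the open chain

$$
H=\sum_{y=1}^{L-1}B_y-\frac12\sum_{x=1}^{L}b_xZ_x,\qquad B_y=\tfrac14\,\vec\sigma_y\cdot\vec\sigma_{y+1},\tag{1}
$$

where $Z_x=\sigma^z_x$ and the fields $b_x$ are independent and uniform on $[-W,W]$.

Building on Ref. [2], Villalonga and Clark [1] computed the quantum mutual information (QMI) of two spins at range $r$, for $L\le18$. They reported $QMI_{\rm typ}=e^{-Ar^\beta}$, with $\beta=1/2$ at the transition and $\beta<1$ in part of the MBL phase. They also reported that $\log QMI$ has a width linear in $r$ and, at the transition, a range-independent skewness near $-0.65$. They noticed the tension between these findings and proposed to resolve it with an amplitude $A\gtrsim L^{1-\beta}$. Later numerics have emphasized rare system-wide correlations and cat states [3,4].

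Rigorous results on highly excited eigenstates are more restricted. Following Imbrie [5], two recent works [6,7] prove exponential clustering at sufficiently strong disorder. They need random interaction strengths and the unproven assumption of limited level attraction, which Ref. [7] removes for an Ising chain with heavy-tailed weak links. Ref. [8] covers Eq. (1) at large $W$ with no such assumption, but its lower bound on the probability of localization is exponentially small in $L$. Ref. [9] treats fixed energy intervals above the ground state of the XXZ chain. Ref. [10] derives clustering from a zero-velocity light cone, a hypothesis that excludes the logarithmic spreading of MBL. We know of no earlier unconditional decay bound for typical eigenstates of Eq. (1) at fixed $W$ and arbitrary $L$.

Our key results are the following.

- **Unconditional decay (Theorem 1).** The quantum part of the QMI decays at least as a power of $r$ for every $W>0$, including the transition. At large $W$ the bound is much stronger.
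- **No stretched exponential under MBL dynamics (Theorem 2).** Two standard dynamical properties of the MBL phase imply $QMI_{\rm typ}\le Ce^{-cr}$. Neither a small coupling nor local integrals of motion are assumed.
- **Failure of the critical scaling form (Theorem 3).** The form proposed in Ref. [1] is impossible at large $L$ for every $W$, even if $A$ depends on $L$.

Theorems 1 and 3 are unconditional. Theorem 2 is conditional: we do not prove that Eq. (1) has an MBL phase, nor that the full QMI decays unconditionally.

The main tool is an estimate on the spin-flip spectral function that is uniform in $L$. Averaging over a common shift of the fields is in the spirit of Wegner [11] and of Chulaevsky's use of the sample mean [12]. For bounded fields one shift is not enough, and we use a multiscale argument. The factorization of time-averaged observables follows an idea of Ref. [10]. The use of localized segments as bottlenecks follows Refs. [8,13].

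Section II treats typical correlations and Section III extreme ones. Section IV concludes, and the appendices contain the technical proofs.

We write $\mathbb E$ for the disorder average and $\mathrm{Av}$ for the uniform average over all $2^L$ eigenstates. Theorems 1(a) and 3 also hold when $\mathrm{Av}$ runs over the zero-magnetization sector. These infinite-temperature ensembles replace the narrow mid-spectrum window of Ref. [1]. Positive constants $c,C$ may depend on $W$, but never on $L$ or on the sites.

## II. Typical correlations

The spectrum of $H$ is almost surely simple. Indeed, the discriminant is a polynomial in the fields, and it is nonzero for $b_x=\lambda2^x$ with $\lambda$ large. Every eigenstate therefore has definite magnetization. For sites $i<j$ with $r=j-i$, define

$$
C^\perp=\langle\sigma_i^+\sigma_j^-\rangle,\qquad C^\parallel=\langle Z_iZ_j\rangle-\langle Z_i\rangle\langle Z_j\rangle .
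$$

We split $QMI=QMI^{\rm cl}+QMI^{\rm q}$. Here $QMI^{\rm cl}\le\log2$ is the classical mutual information of the outcomes of $Z_i$ and $Z_j$, and $QMI^{\rm q}\ge0$ is the quantum part. Appendix A shows that

$$
2|C^\perp|^2\le QMI\le3\big(|C^\perp|+|C^\parallel|\big)^{1/2},\qquad QMI^{\rm q}\le3|C^\perp|^{1/2}.\tag{2}
$$

Typical values are $f_{\rm typ}=\exp(\mathbb E\,\mathrm{Av}\log f)$. Appendix A also shows that, for $0\le f\le2\log2$ and any disorder event $G$ of probability at least $1/3$,

$$
f_{\rm typ}\le2\big(\mathbb E[1_G\,\mathrm{Av}f]\big)^{1/3}.\tag{3}
$$

Let $\tau=2^{-L}\mathrm{Tr}$ and $\|A\|_2^2=\tau(A^\dagger A)$. Then $\mathrm{Av}|\langle A\rangle|^2\le\|A\|_2^2$. The Liouvillian $\mathcal L=[H,\cdot\,]$ is self-adjoint for this norm, and $A(t)=e^{it\mathcal L}A$. Let $\mu_x$ be the spectral measure of $\sigma_x^-$ under $\mathcal L$, which has mass $1/2$. Define

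$$
X(\omega,\eta)=\int\frac{\eta^2\,d\mu_x(\lambda)}{(\lambda-\omega)^2+\eta^2}.
$$

**Proposition 1.** There is $\alpha=\alpha(W)>0$, nondecreasing in $W$, such that for all $L$, $x$, $\omega$ and $\eta>0$,

$$
\mathbb E\,X(\omega,\eta)\le2\,(64\eta/W)^\alpha .\tag{4}
$$

The proof is in Appendix C. The proposition says that the precession frequency of a spin is rarely close to any prescribed value, however large the system.

### A. The decay of the quantum part

**Theorem 1.**

(a) For every $W>0$, every $L$ and every pair of sites,

$$
\mathbb E\,\mathrm{Av}|C^\perp|^2\le Cr^{-\alpha},\qquad QMI^{\rm q}_{\rm typ}\le\mathbb E\,\mathrm{Av}\,QMI^{\rm q}\le Cr^{-\alpha/4}.
$$

(b) There are absolute constants $W_0,r_0,\kappa,c,C>0$ such that, for $W\ge W_0$, $r\ge r_0$ and every $L$,

$$
QMI^{\rm q}_{\rm typ}\le C\,(1+r/\xi)^{-c\,\xi\log W},\qquad \xi=(W/2)^\kappa .
$$

For $r\le\xi$, the bound in (b) is at most $CW^{-cr/2}$. Beyond $\xi$ it is a power law whose exponent diverges with $W$.

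*Proof of (a).* We may assume $r\ge12$. Put $R=\lfloor r/12\rfloor$ and $\eta=1/R$. The intervals of radius $R$ around $i$ and $j$ are not adjacent, and together they contain at most $L/2$ sites. Let $\mathcal L_R$ be the Liouvillian of the terms of $H$ inside these intervals, and set

$$
\Gamma_R=(\mathcal L_R-i\eta)^{-1}\sigma_i^+\sigma_j^- .
$$

Appendix B constructs a cutoff $\chi$, with $\|\chi\|\le1$ and $\|[\mathcal L_R,\chi]\|\le8/R$, for which

$$
\sigma_i^+\sigma_j^-=\mathcal L(\chi\Gamma_R)+O,\qquad O=-i\eta\,\chi\Gamma_R-[\mathcal L_R,\chi]\Gamma_R .
$$

A commutator with $H$ has zero expectation in an eigenstate. Hence $C^\perp=\langle O\rangle$ exactly, where $O$ is supported on the two intervals. Therefore

$$
\mathrm{Av}|C^\perp|^2\le\|O\|_2^2\le81\,\eta^2\|\Gamma_R\|_2^2
=81\iint\frac{\eta^2\,d\mu_i^R(\lambda)\,d\mu_j^R(\lambda')}{(\lambda-\lambda')^2+\eta^2},
$$

where $\mu_i^R$ and $\mu_j^R$ are the spectral measures in the two isolated intervals. These measures are independent. Conditioning on one and applying Eq. (4) to the other bounds the expectation by $81\,(64/WR)^\alpha$.

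In the zero-magnetization sector, $\mathrm{Av}\langle O^\dagger O\rangle\le2\|O\|_2^2$ by Eq. (A1), so only the constant changes. The bound on $QMI^{\rm q}$ follows from Eq. (2) and Jensen's inequality. ∎

Part (b) is proved in Appendix D.

### B. The decay of $QMI_{\rm typ}$ under MBL dynamics

Slower dynamics gives faster decay. For a bond $y$ between $i$ and $j$, we measure operator spreading by

$$
\Lambda(T)=\sum_{x\in\{i,j\}}\sum_{s=1}^3\int_0^T\big\|[B_y,\sigma_x^s(t)]\big\|_2\,dt .
$$

Let $\bar Z_x$ be the diagonal part of $Z_x$ in the eigenbasis, and let $\delta_x=Z_x-\bar Z_x$. The autocorrelation minus its infinite-time plateau is

$$
d_x(t)=\tau\big(Z_x(t)Z_x\big)-\tau(\bar Z_x^2)=\tau\big(\delta_x(t)\delta_x\big).
$$

For a disorder event $G$, put

$$
\varepsilon_x(G,T)=\frac2T\int_0^T\big|\mathbb E[1_G\,d_x(t)]\big|\,dt .
$$

**Proposition 2.** For every event $G$ and every $T>0$,

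$$
\mathbb E\big[1_G\mathrm{Av}|C^\perp|\big]\le3\,(64/WT)^{\alpha/2}+\mathbb E[1_G\Lambda(T)].\tag{5}
$$

Suppose in addition that $G\subset G_1\cap G_2$, where $G_2$ depends only on the fields of the subchain $\{1,\dots,y\}$. Suppose also that $\varepsilon_i(G_1,T)\le\varepsilon$ in the full chain and $\varepsilon_i(G_2,T)\le\varepsilon$ in that subchain. Then

$$
\mathbb E\big[1_G\mathrm{Av}|C^\parallel|\big]\le3\sqrt\varepsilon+2\,\mathbb E[1_G\Lambda(T)].\tag{6}
$$

*Proof.* Write $[A]_T=T^{-1}\int_0^TA(t)\,dt$. Time averaging leaves eigenstate expectations unchanged. Moreover, $\|[A]_T\|_2^2$ is the integral of

$$
F(\lambda)=\frac{\sin^2(T\lambda/2)}{(T\lambda/2)^2}=\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{i\lambda t}dt
$$

against the spectral measure of $A$.

Primes refer to the cut Hamiltonian $H'=H-B_y$, whose two halves are independent. Duhamel's formula gives

$$
\|A(t)-A'(t)\|_2\le\int_0^t\|[B_y,A(u)]\|_2\,du .
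$$

Thus switching to the cut dynamics changes each of $[\sigma_i^+\sigma_j^-]_T$, $[Z_iZ_j]_T$ and $[Z_i]_T[Z_j]_T$ by at most $\Lambda(T)$ in the norm $\|\cdot\|_2$.

Since $F(\lambda)\le5/(1+T^2\lambda^2)$, independence and Eq. (4) give

$$
\mathbb E\,\big\|[\sigma_i^+\sigma_j^-]_T'\big\|_2^2=\mathbb E\iint F(\lambda-\lambda')\,d\mu_i'(\lambda)\,d\mu_j'(\lambda')\le5\,(64/WT)^\alpha .
$$

This proves Eq. (5).

For the longitudinal part, insert $Z_x=\bar Z_x+\delta_x$ and the analogous decomposition in each half. This gives two identities:

$$
C^\parallel=\big\langle[Z_iZ_j]_T-[Z_i]_T[Z_j]_T\big\rangle+\big\langle[\delta_i]_T[\delta_j]_T\big\rangle,
$$

$$
[Z_iZ_j]_T'-[Z_i]_T'[Z_j]_T'=[\delta_i'\delta_j']_T'-[\delta_i']_T'[\delta_j']_T' .
$$

Because $\|\delta_j\|_2\le1$ and $\|\delta_j'\|_2\le1$, they imply

$$
\mathrm{Av}|C^\parallel|\le2\Lambda(T)+\big\|[\delta_i]_T\big\|_2+\big\|[\delta_i']_T'\big\|_2+\big\|[\delta_i'\delta_j']_T'\big\|_2 .\tag{7}
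$$

Let $\nu_i,\nu_i',\nu_j'$ be the spectral measures of $\delta_i,\delta_i',\delta_j'$. The Fourier representation of $F$ shows that, for every $\omega$,

$$
\mathbb E\Big[1_{G_1}\!\int F(\lambda-\omega)\,d\nu_i\Big]\le\varepsilon,\qquad
\mathbb E\Big[1_{G_2}\!\int F(\lambda-\omega)\,d\nu_i'\Big]\le\varepsilon .
$$

Taking $\omega=0$ bounds the mean squares on $G$ of the first two norms in Eq. (7) by $\varepsilon$. The square of the third norm is $\iint F(\lambda+\lambda')\,d\nu_i'\,d\nu_j'$. The measure $\nu_j'$ has mass at most one and is independent of $(G_2,\nu_i')$, so the same bound applies. The Cauchy–Schwarz inequality now gives Eq. (6). ∎

We state two hypotheses, each with constants independent of the chain length and the position.

**(LC$_\psi$) Light cone.** For a site $x$ and a bond $y$ at distance $d$, with probability at least $9/10$,

$$
\|[B_y,\sigma_x^s(t)]\|_2\le C(1+t)^{C}e^{-cd^\psi}\quad\text{for all }t\ge0\text{ and }s=1,2,3.
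$$

**(R) Relaxation.** For each site $x$ and each $T\ge1$, there is an event $G$ of probability at least $9/10$ with $\varepsilon_x(G,T)\le CT^{-c}$.

The case $\psi=1$ is the logarithmic light cone of the MBL phase [14], with arbitrary slope. Hypothesis (R) expresses the algebraic relaxation expected in that phase [15]. Both allow a tenth of the samples to be discarded, so rare regions need no control.

**Theorem 2.** Fix $W>0$ and $\psi>0$. If (LC$_\psi$) holds, then $QMI^{\rm q}_{\rm typ}\le Ce^{-cr^\psi}$ for all $L$. If (R) also holds, then for all $L$

$$
QMI_{\rm typ}\le Ce^{-cr^\psi}.
$$

*Proof.* Place $y$ midway between $i$ and $j$. Take $T=e^{\theta r^\psi}$, with $\theta>0$ small enough that $\Lambda(T)\le Ce^{-cr^\psi}$ on the two light-cone events for $i$ and $j$. Equations (5), (2) and (3) give the first claim.

For the second claim, intersect these events with the events that (R) supplies for site $i$ in the full chain and in the left subchain. The intersection has probability at least $6/10$. On it, the right-hand sides of Eqs. (5) and (6) are at most $Ce^{-cr^\psi}$. Equations (2) and (3) finish the proof. ∎

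Consequently, an asymptotic law $e^{-Ar^\beta}$ with fixed $A$ and $\beta<1$ requires that (R) fail, or that (LC$_\psi$) fail for every $\psi>\beta$.

### C. The standard deviation and the skewness

We now drop all dynamical hypotheses. As in Ref. [1], consider the distribution of $\log QMI$ over disorder, eigenstates and pairs at range $r$. Let $w_r$ be its standard deviation and $g_r$ its skewness, and put $m_r=\log(2\log2)-\log QMI_{\rm typ}(r)$.

**Theorem 3.** Fix $W>0$, $\delta\in(0,1)$, $k\ge2$ and $0<\beta<1-\frac1{2k}$. There is no sequence $L\to\infty$, with amplitudes $A_L$, along which all of the following hold, where $r_L=\lfloor\delta L\rfloor$:

1. $-\log QMI_{\rm typ}(r)$ equals $A_Lr^\beta$, up to bounded factors, at $r=1$ and at $r=r_L$.
2. $w_{r_L}\ge c\,r_L$, and $g_{r_L}$ is bounded below.
3. The $k$-th absolute central moment of $\log QMI$ at $r=1$ is bounded.

For the critical value $\beta=1/2$, condition 3 only requires a bounded variance at $r=1$.

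*Proof.* The variable $Y=\log(2\log2)-\log QMI$ is nonnegative, so its moments satisfy $\overline{Y^2}^{\,2}\le\overline Y\;\overline{Y^3}$. In terms of central moments this reads

$$
g_r\le\frac{m_r}{w_r}-\frac{w_r}{m_r}.\tag{8}
$$

If $g_r\ge-g$ with $g\ge0$, it follows that $m_r\ge w_r/(1+g)$. Conditions 1 and 2 thus force $A_L\ge cL^{1-\beta}$. This is the scaling anticipated in Ref. [1].

We exclude it with a lower bound in the spirit of Mazur [16]. We claim that, for a uniformly chosen nearest-neighbor pair,

$$
\mathrm{Prob}\big(QMI\ge c/L\big)\ge c/\sqrt L .\tag{9}
$$

Let $K=\frac14\sum_y(\sigma^x_y\sigma^x_{y+1}+\sigma^y_y\sigma^y_{y+1})$, and let $E$ denote the energy of the eigenstate. The operator $H-K$ is diagonal in the $Z$ basis. Taking traces in that basis gives, in either ensemble,

$$
v:=\mathrm{Av}\big[\langle K\rangle E\big]=\mathrm{Av}\langle K^2\rangle\ge(L-1)/8 .
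$$

We also have $\mathrm{Av}\,E^4\le CL^2$. For the full trace, split $H$ into even bonds, odd bonds and fields. Each part is a sum of independent, bounded, centered variables under $\tau$, and the triangle inequality for the 4-norm combines them. In the zero-magnetization sector, first split $H$ into a bounded number of pieces on at most $L/2$ sites each, and use Eq. (A1).

Hölder's inequality now gives

$$
v\le\big(\mathrm{Av}|\langle K\rangle|\big)^{1/2}\,v^{1/4}\,(CL^2)^{1/4},
$$

so $\mathrm{Av}|\langle K\rangle|\ge c\sqrt L$. Since $\langle K\rangle$ is the sum of $\mathrm{Re}\,C^\perp$ over the bonds, the mean of $|C^\perp|$ at $r=1$ is at least $c/\sqrt L$. Together with $|C^\perp|\le1$ and Eq. (2), this proves Eq. (9).

On the other hand, condition 1 now places the mean of $\log QMI$ at $r=1$ below $-cL^{1-\beta}$. By condition 3 and Markov's inequality, the probability in Eq. (9) is at most $CL^{-k(1-\beta)}$. This is $o(L^{-1/2})$, a contradiction. ∎

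### D. Putting it all together

With the skewness $-0.65$ of Ref. [1], Eq. (8) gives $m_r\ge w_r/1.38$. A linear width therefore already implies exponential decay of the typical QMI. Theorem 3 shows that a growing amplitude cannot reconcile this with a stretched exponential. Theorem 2 reaches exponential decay from MBL dynamics, without using the width.

These statements concern large $r$ and $L$. They do not dispute the quality of the fits at $L\le18$.

## III. Extreme correlations

Ref. [1] also studied the probability $p_r(s)$ that $QMI>s$, and found it nearly independent of $r$ at the transition. Our bounds restrict what could produce such a plateau.

Since $QMI^{\rm cl}\le\log2$, Theorem 1 and Markov's inequality give, for every $W$ and $L$,

$$
p_r(\log2+u)\le\frac Cu\,r^{-\alpha/4},\qquad u>0.
$$

More generally, $QMI-QMI^{\rm cl}\to0$ in probability as $r\to\infty$, uniformly in $L$. Any surviving long-range correlation is thus a classical correlation of $Z$ outcomes, as for two spins of a many-spin cat state. Monogamy of entanglement does not give this conclusion, because separable two-spin states can have $|C^\perp|=1/4$.

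The classical part is constrained too. Let $\varepsilon_*(T)$ be the supremum of $\varepsilon_x(G,T)$ over lengths and sites, with no sample discarded. The Lieb–Robinson bound [17] gives $\Lambda(cr)\le Ce^{-cr}$ for the middle bond, if $c$ is small. Proposition 2 and Eq. (2) then give, unconditionally,

$$
p_r(s)\le\frac Cs\Big(r^{-\alpha/4}+\varepsilon_*(cr)^{1/4}\Big).
$$

A range-independent plateau at any threshold $s>0$ therefore requires that the disorder-averaged autocorrelation fail to reach its infinite-time value uniformly in $L$.

## IV. Conclusions

Transverse correlations in typical eigenstates of the random-field Heisenberg chain decay at every disorder strength, uniformly in system size. The critical scaling form of Ref. [1] cannot be asymptotic. Wherever the chain has a logarithmic light cone and algebraic relaxation, the typical mutual information decays at least exponentially.

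Three limitations remain. The exponent $\alpha$ from our proof is very small and surely not optimal. Our bounds on $C^\parallel$ need relaxation as an input. Finally, we have not determined the true law at the transition, where Theorem 2 only gives $\beta\ge\psi$ under its hypotheses.

## Appendix A: Elementary bounds on the QMI

Definite magnetization implies

$$
\rho_{ij}-\rho_i\otimes\rho_j=\tfrac14C^\parallel Z_iZ_j+\big(C^\perp\sigma_i^-\sigma_j^++\text{h.c.}\big).
$$

The trace norm of this operator lies between $2|C^\perp|$ and $2|C^\perp|+|C^\parallel|$. Pinsker's inequality gives the lower bound in Eq. (2).

For two states in dimension four at trace distance $\theta$, the entropies differ by at most $\theta\log3+h(\theta)\le3\sqrt\theta$, where $h$ is the binary entropy [18]. We have $QMI=S(\rho_i\otimes\rho_j)-S(\rho_{ij})$ and $QMI^{\rm q}=S(\mathrm{diag}\,\rho_{ij})-S(\rho_{ij})$. These give the two upper bounds in Eq. (2).

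For Eq. (3), let $f_0=2\log2$ and $u=\mathbb E[1_G\mathrm{Av}f]$. The claim is trivial if $3u>f_0$. Otherwise, discard the nonpositive contribution to $\log(f/f_0)$ from outside $G$, and apply Jensen's inequality on $G$:

$$
\log\frac{f_{\rm typ}}{f_0}\le\mathbb P(G)\log\frac{u}{f_0\,\mathbb P(G)}\le\frac13\log\frac{3u}{f_0}.
$$

Finally, in the zero-magnetization sector, a given configuration of $n\le L/2$ spins has probability at most

$$
\binom{L-n}{\lfloor(L-n)/2\rfloor}\Big/\binom L{L/2}\le2\cdot2^{-n}.
$$

Hence every positive operator $A$ supported on at most $L/2$ sites satisfies, in that sector,

$$
\mathrm{Av}\langle A\rangle\le2\,\tau(A).\tag{A1}
$$

## Appendix B: Cutting off the Liouvillian

Let $S$ be a set of one or two sites, and let $S_n$ be the set of sites within distance $n$ of $S$. Let $P_n$ project orthogonally onto operators supported in $S_n$, and put $Q_0=P_0$ and $Q_n=P_n-P_{n-1}$. Let $\mathcal L_R$ be the Liouvillian of the terms of $H$ supported in $S_R$.

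Both $\mathcal L$ and $\mathcal L_R$ map the range of $P_n$ into that of $P_{n+1}$. Being self-adjoint, they are block tridiagonal with respect to the $Q_n$. Only the bonds leaving $S_n$ contribute to the block from $Q_n$ to $Q_{n+1}$, and there are at most $2|S|$ of them. Each contributes norm at most one, since $B_y=\frac12\mathrm{SWAP}-\frac14$.

The cutoff $\chi=\sum_n(1-n/R)_+Q_n$ therefore satisfies

$$
\|[\mathcal L,\chi]\|\le4|S|/R,\qquad\|[\mathcal L_R,\chi]\|\le4|S|/R .
$$

Its range consists of operators supported in $S_{R-1}$, on which $\mathcal L=\mathcal L_R$.

Let $A$ be supported in $S$, let $\zeta=\omega+i\eta$, and put $\Gamma=(\mathcal L-\zeta)^{-1}A$ and $\Gamma_R=(\mathcal L_R-\zeta)^{-1}A$. Since $\chi A=A$,

$$
(\mathcal L-\zeta)\chi\Gamma_R=A+[\mathcal L_R,\chi]\Gamma_R,\qquad
(\mathcal L_R-\zeta)\chi\Gamma=A+[\mathcal L,\chi]\Gamma .
$$

The first identity is the one used in Theorem 1. Applying the resolvents, whose norms are at most $1/\eta$, shows that $\|\Gamma\|_2$ and $\|\Gamma_R\|_2$ agree within a factor $1+4|S|/(R\eta)$.

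Take $S=\{x\}$ and $A=\sigma_x^-$, so that $X=\eta^2\|\Gamma\|_2^2$. Writing $X^R$ for the same quantity in the isolated interval $S_R$, we obtain

$$
\tfrac12X(\omega,\eta)\le X^R(\omega,\eta)\le2X(\omega,\eta)\qquad\text{for }R\ge10/\eta .\tag{B1}
$$

## Appendix C: Proof of Proposition 1

Adding $a$ to every field in $S_R$ adds a multiple of the conserved magnetization to the Hamiltonian of that interval. This translates the spectral measure $\mu^R_x$ by exactly $a$. Bounded fields typically allow only $a\sim W/R$, which is comparable to the resolution $\eta$ in Eq. (B1). We therefore gain a constant factor at each of many scales.

**Scales.** Put

$$
n_*=3+1280/W,\qquad M=\lceil50n_*\rceil,\qquad q=e^{-2n_*}/8,
$$

$$
\ell_k=2WM^{-k},\qquad\eta_k=\ell_k/128,\qquad R_k=\lceil10/\eta_k\rceil .
$$

The box $V_k=S_{R_k}$ has at most $n_*M^k$ sites, and $\ell_k\le\eta_{k-1}$. Fix $\omega$ and write $X_k=X(\omega,\eta_k)$. Since $X$ increases with $\eta$, we have $X_k\le X_{k-1}\le1/2$.

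Realize the fields as

$$
b_y=-W+\big((a-u_y)\bmod 2W\big),
$$

where $a$ and all the $u_y$ are independent and uniform on $[0,2W)$. Divide $[0,2W)$ into $M^k$ equal cells, and let $J_k$ be the cell containing $a$. These cells are nested.

For $k\ge1$, let $\mathcal G_k$ be the σ-algebra generated by $J_k$ and the $u_y$ with $y\in V_{k-1}$. Call step $k$ *blocked* if one of these $u_y$ lies in $J_k$. Let $\mathcal C_k$ be the event that no $u_y$ with $y\in V_k$ lies in $J_k$. If step $k$ is not blocked, then

$$
\mathbb P(\mathcal C_k\mid\mathcal G_k)\ge(1-M^{-k})^{n_*M^k}\ge e^{-2n_*}=8q .
$$

**Gain at one scale.** Fix $J_k$ and all the $u_y$, and suppose $\mathcal C_k$ holds. Moving $a$ within $J_k$ then shifts all fields in $V_k$ by the same amount.

If $I$ is an interval of length $\ell\ge\eta$ containing $0$, then for every real $\lambda$,

$$
\frac1\ell\int_I\frac{\eta^2\,dt}{(\lambda+t)^2+\eta^2}\le\frac{16\eta}\ell\,\frac{\ell^2}{\lambda^2+\ell^2}.
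$$

Indeed, the left side is at most $\pi\eta/\ell$ for $|\lambda|\le2\ell$, and at most $4\eta^2/\lambda^2$ otherwise.

Apply this inequality to the translated spectral measure, and use Eq. (B1) twice. For any $a'\in J_k$,

$$
\frac1{\ell_k}\int_{J_k}X_k\,da\le\frac14X^{R_k}(\omega,\ell_k)\Big|_{a'}\le\frac12X(\omega,\ell_k)\Big|_{a'}\le\frac12X_{k-1}\Big|_{a'} .
$$

Thus on $\mathcal C_k$, the average of $X_k$ over $J_k$ is at most half that of $X_{k-1}$.

The quantity $X^{R_{k-1}}(\omega,\eta_{k-1})$ depends only on $a$ and on the $u_y$ with $y\in V_{k-1}$. It is therefore conditionally independent of $\mathcal C_k$ given $\mathcal G_k$. By Eq. (B1) it lies within a factor two of $X_{k-1}$. Using also $X_{k-1}-X_k\ge0$, we find on an unblocked step

$$
\mathbb E[X_{k-1}-X_k\mid\mathcal G_k]\ge\tfrac12\mathbb E[X_{k-1}1_{\mathcal C_k}\mid\mathcal G_k]
\ge\tfrac18\,\mathbb P(\mathcal C_k\mid\mathcal G_k)\,\mathbb E[X_{k-1}\mid\mathcal G_k]
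\ge q\,\mathbb E[X_{k-1}\mid\mathcal G_k].
$$

Let $N_n$ be the number of blocked steps among $1,\dots,n$, which is $\mathcal G_n$-measurable. The last inequality shows that $\mathbb E[X_n(1-q)^{-(n-N_n)}]$ does not increase with $n$. Hence

$$
\mathbb E X_n\le\tfrac12(1-q)^{n/2}+\tfrac12\,\mathbb P(N_n>n/2).\tag{C1}
$$

**Blocked steps are rare.** Put $V_{-1}=\emptyset$. Let $D_j$ count the $k>j$ for which $J_k$ contains some $u_y$ with $y\in V_j\setminus V_{j-1}$. Then $N_n\le\sum_{j=0}^{n-1}D_j$.

Given $a$, the $D_j$ are independent. Since the cells are nested, a union bound gives $\mathbb P(D_j\ge d\mid a)\le n_*M^{-d}$ for $d\ge1$. Therefore

$$
\mathbb E[16^{D_j}\mid a]\le1+n_*\sum_{d\ge1}(16/M)^d\le2 .
$$

Markov's inequality gives $\mathbb P(N_n>n/2)\le2^n4^{-n}=2^{-n}$.

Equation (C1) now yields $\mathbb E X_n\le(1-q)^{n/2}=M^{-\alpha n}$, where

$$
\alpha=\frac{-\log(1-q)}{2\log M}.
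$$

This exponent is positive and nondecreasing in $W$, and $M^\alpha\le2$. For $\eta_{n+1}<\eta\le\eta_n$, monotonicity gives $\mathbb EX(\omega,\eta)\le2(\eta/\eta_0)^\alpha$, with $\eta_0=W/64$. For $\eta>\eta_0$ the bound is trivial. ∎

## Appendix D: Proof of Theorem 1(b)

We use Theorem 1 of Ref. [8]. It concerns chains of $\ell$ sites with Hamiltonian

$$
\sum_x\theta_xZ_x+\sum_x\kappa_xZ_xZ_{x+1}+\sum_{I}(\gamma/2)^{|I|}W_I .
$$

Here the $\theta_x$ are independent and uniform on $[0,1]$, the $\kappa_x$ are uniformly bounded, and each $W_I$ is Hermitian, supported on an interval $I$, with $\|W_I\|\le1$.

The theorem provides constants $\gamma_0,c_0,c_1>0$ such that, for $\gamma<\gamma_0$, the following holds with probability at least $e^{-\gamma^{c_1}\ell}$. There is a unitary $U$ that diagonalizes the Hamiltonian in the $Z$ basis. For every $O$ supported on an interval, $U^\dagger OU=\sum_{n\ge0}O_n$, where $O_n$ is supported within distance $n$ of that interval and $\|O_n\|\le\gamma^{c_0n}\|O\|$.

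Adding $\frac W2\sum_xZ_x$ to $H$ changes $\sigma_x^s(t)$ only by an on-site rotation. After this addition and division by $W$, every segment of our chain has the form above, with $\gamma=\sqrt{2/W}$. Call a segment *good* if the conclusion of the theorem holds for it. Put $\xi=\gamma^{-c_1}$, so that $\kappa=c_1/2$.

**A good segment is a bottleneck.** Label its sites $1,\dots,\ell$, with $\ell\ge8$, and conjugate the whole Hamiltonian by $U$. Truncate the image of each term inside the segment, and of each of the two boundary bonds, at $n=\lfloor\ell/8\rfloor$, keeping Hermitian parts. The interior images sum to a diagonal operator, so we may also replace each of them by its diagonal part. The total error in operator norm is at most $C\ell W\gamma^{c_0\ell/8}$. This is at most $\epsilon:=W^{-c\ell}$ once $W$ and $\ell$ exceed absolute constants.

Let $H_{\rm l}$ collect everything to the left of the segment, the left boundary bond, and the interior terms starting at sites $x\le\ell/2$. Let $H_{\rm r}$ be the rest. Their supports overlap only in the middle half of the segment, where both are diagonal. Hence $[H_{\rm l},H_{\rm r}]=0$.

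An operator $A$ to the left of the segment commutes with $U$ and $H_{\rm r}$. Up to an error $2\epsilon t\|A\|$, it therefore evolves under $H_{\rm l}$ alone and never acts to the right of the segment. For $B$ to the right of the segment, this gives

$$
\|[A(t),B]\|\le4\epsilon t\,\|A\|\,\|B\|.\tag{D1}
$$

The same bound holds with left and right exchanged.

**Finding good segments.** Take $y=i+\lfloor r/2\rfloor$ and $d=\lfloor r/2\rfloor-2$. At least $d$ sites separate the bond $y$ from each of $i$ and $j$. Set

$$
u=d/\xi,\qquad\ell=\big\lfloor\tfrac\xi2\log(1+u)\big\rfloor .
$$

Since $\xi\ge1$, we have $\ell\ge\lfloor\frac12\log(1+d)\rfloor$, which is large for $r\ge r_0$.

Each side contains at least $d/(2\ell)\ge u/\log(1+u)$ disjoint segments of length $\ell$. They are independent, and each is good with probability at least $(1+u)^{-1/2}$. Because $\log(1+u)\le u/\sqrt{1+u}$, each side contains a good segment with probability at least $1-1/e$. Both sides do so on an event $G$ of probability at least $(1-1/e)^2>1/3$.

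On $G$, Eq. (D1) gives $\Lambda(T)\le C\epsilon T^2$. Choose $T=\epsilon^{-1/4}$ in Eq. (5), and use $\alpha(W)\ge\alpha(W_0)$ with $W_0\ge64$. Equations (2) and (3) then give $QMI^{\rm q}_{\rm typ}\le CW^{-c\ell}$, with absolute constants. Finally, $\ell\ge\frac\xi{16}\log(1+r/\xi)$ for $r\ge r_0$, which proves the claim. ∎
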